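\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\D}{\mathcal D}
\newcommand{\M}{\mathcal M}
\newcommand{\R}{\mathbb R}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\BMO}{\mathrm{BMO}}

\title[Paraproducts by summation by parts]{The $A_2$ bound for dyadic paraproducts of complexity $(m,n)$ by summation by parts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Moraes and Pereyra proved that a dyadic paraproduct of complexity $(m,n)$ has norm at most $C(m+n+2)^5[w]_{A_2}\|b\|_{\BMO}$ on $L^2(w)$. We give a short proof that uses only summation by parts, the Cauchy--Schwarz inequality and Doob's $L^2$ maximal inequality. It needs no stopping time, no Calder\'on--Zygmund decomposition and no previous bound for the operator. The factor $(m+n+2)^5$ improves to $\sqrt{(m+1)(n+1)}$. The same lemmas prove their theorem on $t$-Haar multipliers, with a constant independent of the complexity.
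\end{abstract}

\maketitle

\section{Introduction}

Let $\D$ be the set of dyadic intervals of $\R$, and let $\D_k$ be the set of those of length $2^{-k}$. For $L\in\D$, let $\D_j(L)$ be the set of dyadic subintervals of $L$ of length $2^{-j}|L|$. We write $\av f_I$ for the average of $f$ on $I$, $h_I$ for the $L^2$-normalized Haar function, and $\hat f(I)=\int fh_I$. A weight is a locally integrable function that is positive almost everywhere. All characteristics are dyadic:
\[
[w]_{A_2}=\sup_{I\in\D}\av w_I\av{w^{-1}}_I,\qquad
[w]_{C_s}=\sup_{I\in\D}\frac{\av{w^s}_I}{\av w_I^s},\qquad
\|b\|_{\BMO}^2=\sup_{L\in\D}\frac1{|L|}\sum_{I\subseteq L}|\hat b(I)|^2 .
\]
Fix integers $m,n\ge0$. The symbol $\sum_{L,I,J}$ denotes the sum over $L\in\D$, $I\in\D_n(L)$ and $J\in\D_m(L)$. Given coefficients with $|c^L_{I,J}|\le\sqrt{|I||J|}/|L|$, the paraproduct and the $t$-Haar multiplier of complexity $(m,n)$ are
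\[
\pi_b^{m,n}f=\sum_{L,I,J}c^L_{I,J}\,\av f_I\,\hat b(I)\,h_J,
\qquad
T_{t,w}^{m,n}f=\sum_{L,I,J}c^L_{I,J}\,\frac{w^t}{\av w_L^t}\,\hat f(I)\,h_J .
\]

\begin{theorem}\label{A}
If $w\in A_2$ and $b\in\BMO$, then
\[
\|\pi_b^{m,n}f\|_{L^2(w)}\le160\sqrt{(m+1)(n+1)}\;[w]_{A_2}\|b\|_{\BMO}\|f\|_{L^2(w)} .
\]
\end{theorem}

\begin{theorem}\label{B}
If $t\in\R$, $w\in C_{2t}$ and $w^{2t}\in A_2$, then
\[
\|T_{t,w}^{m,n}f\|_2\le23\,[w]_{C_{2t}}^{1/2}\,[w^{2t}]_{A_2}^{1/2}\,\|f\|_2 .
\]
When $c^L_{I,J}=\sqrt{|I||J|}/|L|$, the condition $w\in C_{2t}$ is necessary for boundedness on $L^2$.
\end{theorem}

These contain Theorems 1.1 and 1.2 of Moraes and Pereyra \cite{MP}, where the constants are $C(m+n+2)^5$ and $C(m+n+2)^3$ respectively.

\subsection*{Previous results}
The case $m=n=0$ of Theorem~\ref{A} is due to Beznosova \cite{Be}. The proof in \cite{MP} follows Nazarov and Volberg \cite{NV}. It uses weighted Haar functions, two Bellman function lemmas, a weighted Carleson lemma and a stopping time. The multiplier bound was extended to $w^{2t}\in A_q$ in \cite{BMP}, again with a cubic factor. We do not treat that extension.

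For dyadic shifts, $A_2$ bounds that are linear in the complexity were proved by Treil \cite{Tr} and by Hyt\"onen et al.\ \cite{HLM}. The simplest proofs known to us use sparse domination, which goes back to Lerner \cite{Le}, in the form given by Lacey \cite{La} or by Culiuc, Di Plinio and Ou \cite{CDO}. After normalization, the finite truncations of $\pi_b^{m,n}$ are shifts in the sense of \cite{CDO}. Their theorem therefore gives Theorem~\ref{A} with the factor $C(1+\max(m,n))$. That route consists of:
\begin{enumerate}
\item the unweighted $L^2$ bound for all subshifts, here from the Carleson embedding theorem;
\item a recursive stopping-time construction of a sparse family;
\item a separation of the scales into residue classes;
\item a Calder\'on--Zygmund decomposition of both functions on each stopping interval, and estimates for the four resulting terms;
\item the weighted estimate for a sparse form.
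\end{enumerate}
Lacey's method uses, in place of (4), a weak $(1,1)$ bound for maximal truncations as an input. For $m=n=0$ the stopping-time argument is considerably shorter; see for instance \cite[Section 4]{Ch}.

\subsection*{What is new}
We keep only the computation behind step (5), which is Lemma~\ref{doob} below. Steps (1)--(4) are replaced by one observation. Let $f,g\ge0$ be the two \emph{test functions}, and let $f_k,g_k$ be their dyadic martingales. Then $(f_kg_k)^{1/4}$ is a supermartingale, and its relative drop over $N$ generations controls the squared relative mean oscillations of $f$ and $g$ over those generations, with an absolute constant. Summing the drops by parts bounds the bilinear form of the operator by $\int\sup_kf_kg_k$.

The operator is never decomposed, and its unweighted boundedness is a consequence rather than an input. The complexity enters only as the number of terms left in a telescoping sum, so general $(m,n)$ is no harder than $(0,0)$. The resulting factor $\sqrt{(m+1)(n+1)}$ is at most $1+\max(m,n)$, and it is of smaller order when $m$ and $n$ are unbalanced. We have not seen this factor in the literature, and we do not claim that it is optimal.

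\subsection*{Credit for the ingredients}
The function $(xy)^{1/4}$ is one of Beznosova's Bellman functions. In \cite{Be,NV,MP} such powers are evaluated at the averages of $w$ and $w^{-1}$, one generation at a time; \cite{BMP} states a version for arbitrary pairs of weights. The principle that concavity controls mean oscillations across many generations appears in \cite{Tr}. Our version of it, \eqref{hell}, is the classical comparison between the total variation and Hellinger distances. Summation by parts against a running maximum is a standard device in martingale theory \cite{Ga}; see \cite{WZ} for related weighted inequalities. Lemma~\ref{doob} is the argument of Cruz-Uribe, Martell and P\'erez \cite{CMP}, applied to the maximal function of \cite{LOPTT}. For the relation between that maximal function and sparse forms, see \cite{CDO2}.

\section{Three lemmas}

Let $E_k$ be the operator that averages over the intervals of $\D_k$. For a locally integrable function $f$ we write $f_k=E_kf$. A sequence of functions $(u_k)_{k\in\mathbb Z}$ is \emph{adapted} if each $u_k$ is constant on the intervals of $\D_k$, and we put $u^*=\sup_ku_k$.

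The only result we quote is Doob's inequality for the measure $v\,dx$, where $v$ is any weight \cite[Section 3.2]{HNVW}. Since $g_k/v_k$ is the conditional expectation of $g/v$ with respect to this measure, it reads
\begin{equation}\label{Doob}
\Big\|\sup_k\frac{g_k}{v_k}\Big\|_{L^2(v)}\le2\|g\|_{L^2(v^{-1})}\qquad(g\ge0).
\end{equation}

\begin{lemma}[Summation by parts]\label{abel}
Let $N\ge0$ be an integer. Let $(a_k)$ and $(u_k)$ be nonnegative and adapted, with $u_k\ge E_ku_{k+N}$ for all $k$. Then
\[
\sum_k\int a_k\,(u_k-E_ku_{k+N})\le N\int a^*u^* .
\]
\end{lemma}

\begin{proof}
Fix $p\le q$. Put $A_k=\max(a_p,\dots,a_k)$ for $k\ge p$, and $A_k=0$ for $k<p$. Pointwise,
\[
\sum_{k=p}^qA_k(u_k-u_{k+N})\le\sum_{k=p}^q(A_k-A_{k-N})\,u_k\le u^*\sum_{q-N<k\le q}A_k\le Na^*u^* .
\]
The first step shifts the index and drops nonpositive terms. The second uses $A_k\ge A_{k-N}$ and telescopes. For $Q\in\D_p$ and $k\ge p$ we have
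\[
\int_Qa_k(u_k-E_ku_{k+N})\le\int_QA_k(u_k-E_ku_{k+N})=\int_QA_k(u_k-u_{k+N}),
\]
because $(A_k)$ is adapted. Sum over $p\le k\le q$, then over $Q$, and let $p\to-\infty$ and $q\to\infty$.
\end{proof}

For locally integrable $f,g\ge0$ define
\[
\M(f,g)=\sup_kf_kg_k,\qquad \delta_k^Nf=E_k\Big|\frac{f_{k+N}}{f_k}-1\Big| .
\]
Where $f_k=0$ we also have $f_{k+N}=0$, and we read the quotient as $1$. Thus $f_k\,\delta_k^Nf=E_k|f_{k+N}-f_k|$ everywhere.

\begin{lemma}\label{key}
For locally integrable $f,g\ge0$ and every integer $N\ge0$,
\[
\sum_k\int f_kg_k\big[(\delta_k^Nf)^2+(\delta_k^Ng)^2\big]\le16N\int\M(f,g).
\]
\end{lemma}

\begin{proof}
Fix $k$, and let $F=f_{k+N}/f_k$ and $G=g_{k+N}/g_k$, so that $E_kF=E_kG=1$. By Cauchy--Schwarz and $(\sqrt F+1)^2\le2F+2$,
\begin{equation}\label{hell}
(E_k|F-1|)^2\le E_k(\sqrt F+1)^2\cdot E_k(\sqrt F-1)^2\le8\big(1-E_k\sqrt F\big).
\end{equation}
Add the same inequality for $G$, use $\sqrt F+\sqrt G\ge2(FG)^{1/4}$, and multiply by $u_k:=(f_kg_k)^{1/4}$. This gives
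\[
u_k\big[(\delta_k^Nf)^2+(\delta_k^Ng)^2\big]\le16\,(u_k-E_ku_{k+N}).
\]
In particular the right side is nonnegative. Now apply Lemma~\ref{abel} with $a_k=u_k^3$, for which $a_ku_k=f_kg_k$ and $a^*u^*=\M(f,g)$.
\end{proof}

\begin{lemma}\label{doob}
Let $w\in A_2$ and $\sigma=w^{-1}$. For nonnegative $f\in L^2(w)$ and $g\in L^2(\sigma)$,
\[
\int\M(f,g)\le4[w]_{A_2}\|f\|_{L^2(w)}\|g\|_{L^2(\sigma)} .
\]
\end{lemma}

\begin{proof}
Both $f$ and $g$ are locally integrable, since $\sigma$ and $w$ are. As $\sigma_kw_k\le[w]_{A_2}$ and $\sigma w=1$,
\[
\M(f,g)\le[w]_{A_2}\Big(\sigma^{1/2}\sup_k\frac{f_k}{\sigma_k}\Big)\Big(w^{1/2}\sup_k\frac{g_k}{w_k}\Big).
\]
Integrate, and use Cauchy--Schwarz and \eqref{Doob}.
\end{proof}

\section{Proof of Theorem \ref{A}}

By homogeneity assume $\|b\|_{\BMO}=1$. Let $\sigma=w^{-1}$, $f\in L^2(w)$ and $g\in L^2(\sigma)$. By duality it suffices to bound
\[
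\Lambda(f,g)=\sum_{L\in\D}|L|\,
\Big(\frac1{|L|}\sum_{I\in\D_n(L)}\sqrt{|I|}\,|\hat b(I)|\,\av{|f|}_I\Big)
\Big(\frac1{|L|}\sum_{J\in\D_m(L)}\sqrt{|J|}\,|\hat g(J)|\Big),
\]
which dominates the series for $\int(\pi_b^{m,n}f)g$ term by term. We may assume $f\ge0$. We may also assume $g\ge0$ at the cost of a factor $2$, because the norms of $(\operatorname{Re}g)_\pm$ and $(\operatorname{Im}g)_\pm$ add up to at most $2\|g\|_{L^2(\sigma)}$.

\smallskip
\emph{The symbol.} Let $\beta_k$ be the function equal to $|\hat b(I)|/\sqrt{|I|}$ on each $I\in\D_k$, and let $u_k=E_k\sum_{j\ge k}\beta_j^2$. On $L\in\D_k$ we have $u_k=|L|^{-1}\sum_{I\subseteq L}|\hat b(I)|^2$, so $\beta_k^2\le u_k\le1$. Also
\[
u_k-E_ku_{k+n+1}=E_k(\beta_k^2+\dots+\beta_{k+n}^2)\ge(E_k\beta_{k+n})^2 .
\]
Lemma~\ref{abel} with $a_k=f_kg_k$ and $N=n+1$ therefore gives
\begin{equation}\label{carl}
\sum_k\int f_kg_k\,(E_k\beta_{k+n})^2\le(n+1)\int\M(f,g).
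\end{equation}

\smallskip
\emph{The two brackets.} Let $L\in\D_k$. On $L$, the first bracket in $\Lambda$ equals $E_k(\beta_{k+n}f_{k+n})$. Since $0\le\beta_{k+n}\le1$, it is at most
\[
f_kE_k\beta_{k+n}+E_k|f_{k+n}-f_k|=f_k\big(E_k\beta_{k+n}+\delta_k^nf\big).
\]
For $J\in\D_m(L)$ we have $\hat g(J)=\int(g_{k+m+1}-g_k)h_J$. Indeed, $h_J$ has mean zero and is constant on the intervals of $\D_{k+m+1}$, while $g_k$ is constant on $J$. Hence, on $L$, the second bracket satisfies
\begin{equation}\label{haar}
\frac1{|L|}\sum_{J\in\D_m(L)}\sqrt{|J|}\,|\hat g(J)|\le E_k|g_{k+m+1}-g_k|=g_k\,\delta_k^{m+1}g .
\end{equation}

\smallskip
\emph{Conclusion.} Insert these two bounds. By Cauchy--Schwarz, \eqref{carl}, and Lemma~\ref{key} with $N=n$ and $N=m+1$,
\begin{align*}
\Lambda(f,g)&\le\sum_k\int f_kg_k\,\big(E_k\beta_{k+n}+\delta_k^nf\big)\,\delta_k^{m+1}g\\
&\le\big(\sqrt{n+1}+4\sqrt n\,\big)\cdot4\sqrt{m+1}\int\M(f,g).
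\end{align*}
By Lemma~\ref{doob}, this is at most $80\sqrt{(m+1)(n+1)}\,[w]_{A_2}\|f\|_{L^2(w)}\|g\|_{L^2(\sigma)}$. Restoring the factor $2$ proves the theorem. \qed

\begin{remark}[Convergence]
The estimate holds for all finite partial sums of the series, with arbitrary signs. This forces unconditional convergence in $L^2(w)$. Otherwise there would be infinitely many disjoint finite blocks of terms, each with sum of norm at least some $\varepsilon>0$. By the parallelogram law, a suitable signed sum of $r$ such blocks would have norm at least $\varepsilon\sqrt r$, which is impossible for large $r$. The same applies in $L^2$ to Theorem~\ref{B}.
\end{remark}

\begin{remark}[Haar shifts]
Let $Sf=\sum_{L,I,J}c^L_{I,J}\hat f(I)h_J$. For $f,g\ge0$, applying \eqref{haar} to both functions and then Lemma~\ref{key} bounds the form of $S$ by $16\sqrt{(m+1)(n+1)}\int\M(f,g)$. So the same lemmas prove the $A_2$ theorem for Haar shifts, with the same dependence on the complexity.
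\end{remark}

\section{Proof of Theorem \ref{B}}

Let $v=w^{2t}$ and $f,\varphi\in L^2$. We estimate $\int(T^{m,n}_{t,w}f)\varphi$ term by term. As before, we may assume $\varphi\ge0$ at the cost of a factor $2$. Put $g=w^t\varphi$, so that $\|g\|_{L^2(v^{-1})}=\|\varphi\|_2$.

Let $\psi=\sup_kg_k/v_k$. Then $\psi_k\ge g_k/v_k$, and $\|\psi\|_{L^2(v)}\le2\|\varphi\|_2$ by \eqref{Doob}. On $J\in\D_k$ we have $|\hat g(J)|/\sqrt{|J|}=|g_{k+1}-g_k|=g_k\,\delta_k^1g$. Lemmas~\ref{key} and~\ref{doob}, applied to the pair $(\psi,g)$ and the weight $v$, give
\begin{equation}\label{pp}
\sum_{J\in\D}\frac{|\hat g(J)|^2}{\av v_J}
\le\sum_k\int\psi_kg_k\,(\delta_k^1g)^2
\le16\int\M(\psi,g)\le128\,[v]_{A_2}\|\varphi\|_2^2 .
\end{equation}
(This reproves, in dual form, the lower square function estimate of Petermichl and Pott \cite{PP}.)

Since $\sum_{I\in\D_n(L)}|I|=|L|$ and $\sum_{J\in\D_m(L)}|J|\av v_J=|L|\av v_L$, Cauchy--Schwarz in $I$ and in $J$ gives
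\[
\sum_{L,I,J}\frac{\sqrt{|I||J|}}{|L|}\,\frac{|\hat f(I)|\,|\hat g(J)|}{\av w_L^t}
\le\sum_L\frac{\av v_L^{1/2}}{\av w_L^t}
\Big(\sum_{I\in\D_n(L)}|\hat f(I)|^2\Big)^{1/2}
\Big(\sum_{J\in\D_m(L)}\frac{|\hat g(J)|^2}{\av v_J}\Big)^{1/2}.
\]
The first quotient on the right is at most $[w]_{C_{2t}}^{1/2}$. Each $I$ and each $J$ occurs for exactly one $L$. By Cauchy--Schwarz in $L$, Bessel's inequality and \eqref{pp}, the right side is at most
\[
\sqrt{128}\;[w]_{C_{2t}}^{1/2}[v]_{A_2}^{1/2}\|f\|_2\|\varphi\|_2 .
\]
Since $2\sqrt{128}<23$, the bound follows.

For necessity we test on a Haar function, as in \cite{MP}. Let $c^L_{I,J}=\sqrt{|I||J|}/|L|$, and take $L\in\D$ and $I\in\D_n(L)$. Then
\[
|T^{m,n}_{t,w}h_I|=\frac{\sqrt{|I|}}{|L|}\,\frac{w^t}{\av w_L^t}\,\mathbf 1_L,
\qquad\text{so}\qquad
\|T^{m,n}_{t,w}h_I\|_2^2=2^{-n}\frac{\av{w^{2t}}_L}{\av w_L^{2t}} .
\]
Hence $[w]_{C_{2t}}\le2^n\|T^{m,n}_{t,w}\|_{L^2\to L^2}^2$. \qed

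\end{document}
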